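\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Satisfactory subsets of F{\o}lner sets]{Satisfactory subsets of F{\o}lner sets and a short proof of the Erschler--Zheng isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the isoperimetric inequality of Erschler and Zheng by a single count, with no auxiliary lemmas. The count also shows that the satisfactory subset of a F{\o}lner set can be chosen to contain most of its points. As an application of the method, we find all pairs of constants for which their theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite generating set of a group $G$, and let $l_S(g)$ be the length of a shortest word in $S\cup S^{-1}$ representing $g$. For a finite set $V\subset G$ we write $\#V$ for its cardinality and
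\[
\partial_S V=\{v\in V:\ vs\notin V \text{ for some } s\in S\cup S^{-1}\}
\]
for its boundary. F{\o}lner sets are the non-empty finite sets for which $\#\partial_S V/\#V$ is small.

Erschler and Zheng \cite{EZ} describe the shape of such sets in the following terms. Let $T\subset G$ be finite and let $C>0$. A set $W\subset G$ is \emph{$C$-satisfactory with respect to $T$} if
\[
\#\{t\in T:\ wt\in W\}\ge C\#T\qquad\text{for every } w\in W.
\]
Their main theorem \cite[Theorem 1.1]{EZ} finds a non-empty satisfactory subset in a F{\o}lner set, provided that $T$ is symmetric and consists of short elements. The aim of this note is to give a short proof of it. We obtain it from an inequality that holds for all finite sets.

\begin{thm}\label{thm:main}
Let $r>0$, and suppose that $T\subset G$ satisfies $T=T^{-1}$ and $l_S(t)\le r$ for all $t\in T$. Let $0<C<1/2$. Then every finite set $V\subset G$ has a subset $V'$ which is $C$-satisfactory with respect to $T$ and satisfies
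\begin{equation}\label{eq:main}
(1-2C)\,\#(V\setminus V')\le r\,\#\partial_S V .
\end{equation}
\end{thm}

Taking $C=C_2$ and dividing \eqref{eq:main} by $(1-2C_2)\#V$, we get the theorem of Erschler and Zheng together with a bound on the size of $V'$.

\begin{cor}\label{cor:EZ}
Let $T$ and $r$ be as above, and let $C_1,C_2>0$ satisfy $C_1+2C_2<1$. If $V$ is a non-empty finite set with $\#\partial_S V/\#V\le C_1/r$, then $V$ has a subset $V'$ which is $C_2$-satisfactory with respect to $T$ and satisfies
\[
\frac{\#V'}{\#V}\ge 1-\frac{C_1}{1-2C_2}>0 .
\]
For the constants $C_1=1/24$ and $C_2=1/4$ of \cite{EZ}, this gives $\#V'\ge\frac{11}{12}\#V$.
\end{cor}

In \cite{EZ} the existence of a non-empty $V'$ leads to lower bounds for the F{\o}lner functions of Grigorchuk groups, of nilpotent-by-cyclic groups and of the groups $Sym(H)\rtimes H$. When $T$ is the whole ball of radius $r$, it gives $\#V\ge C_2\#T$, which is a form of the inequality of Coulhon and Saloff-Coste \cite{CSC}. So any proof of the theorem also proves that inequality.

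The only earlier proof known to us is the one in \cite[Section 2]{EZ}. It rests on two lemmas. The first counts paths leaving $V$ and deduces that a given proportion of the points of $V$ have many $T$-neighbours in $V$. The second, modelled on \cite[Lemma 1]{E}, removes points of small degree. To show that something survives, it orients the removed edges, divides them into two classes according to the initial degrees of their ends, and compares both classes with the total number of edges. The parameters of the two lemmas are then matched.

We keep the removal process of \cite{E,EZ}, but apply the path count directly to the removed points. The initial degrees then play no role. This eliminates the intermediate proportion, the analysis of the removed edges and the auxiliary parameters. Beyond the usual proof of the Coulhon--Saloff-Coste inequality, all that is needed is the involution $(v,t)\mapsto(vt,t^{-1})$.

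The ideas behind the count are classical. The path count, item (iii) below, is Gromov's argument for the Coulhon--Saloff-Coste inequality \cite[6.43]{G}; see also Pittet and Stankov \cite{PS}. Items (i) and (ii) charge an edge to the end that is removed first. This is the idea in the textbook proof that a graph of average degree $d$ has a subgraph of minimum degree at least $d/2$, see \cite[Proposition 1.2.2]{D}. Bounding the number of removed points by a boundary term is a form of the perimeter method of bootstrap percolation, see Balogh and Pete \cite{BP} and Balogh, Peres and Pete \cite[Section 4]{BPP}. What we add is the observation that these ideas fit into one count which gives the whole theorem. No result from these sources is assumed.

Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}. Section \ref{sec:constants} is a complement, in which a finer version of the count settles the question of constants.

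\begin{thm}\label{thm:constants}
For $C_1,C_2\in(0,1)$ the following are equivalent.
\begin{enumerate}
\item[(a)] For all $G$, $S$, $T$, $r$ as in Theorem \ref{thm:main}, every non-empty finite set $V\subset G$ with $\#\partial_S V/\#V\le C_1/r$ has a non-empty subset which is $C_2$-satisfactory with respect to $T$.
\item[(b)] $C_2\le (1-C_1)/(2-C_1)$.
\end{enumerate}
\end{thm}

In particular, the restriction $C<1/2$ in Theorem \ref{thm:main} loses nothing: statement (a) fails for $C_2=1/2$, however small $C_1$ is.

\section{Proof of the isoperimetric inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $T\neq\emptyset$. Remove points from $V$ one at a time by the following rule: $v$ may be removed if $vt$ lies in the current set for fewer than $C\#T$ elements $t\in T$. When no more points can be removed, the remaining set $V'$ is $C$-satisfactory.

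Put $D=V\setminus V'$. Sort the pairs $(v,t)\in D\times T$ into three types, according to where $vt$ is just before $v$ is removed.

\begin{enumerate}
\item[(i)] \emph{$vt$ is in the current set.} By the rule, there are at most $C\,\#T\,\#D$ such pairs.

\item[(ii)] \emph{$vt$ has already been removed.} Then $(vt,t^{-1})$ is a pair of type (i), and it determines $(v,t)$. So there are again at most $C\,\#T\,\#D$ such pairs.

\item[(iii)] \emph{$vt$ is not in $V$.} For each $t$ fix a word $t=s_1\cdots s_k$ in $S\cup S^{-1}$ with $k\le r$. The path $v,vs_1,\dots,vt$ leaves $V$, so $vs_1\cdots s_j\in\partial_S V$ for some $0\le j<k$. This boundary point, together with $t$ and $j$, determines $v$. So there are at most $r\,\#T\,\#\partial_S V$ such pairs.
\end{enumerate}
Adding the three bounds and dividing by $\#T$, we get
\[
\#D\le 2C\,\#D+r\,\#\partial_S V. \qedhere
\]
\end{proof}

\section{Optimal constants and an example}\label{sec:constants}

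We begin with the sets that limit the range of constants.

\begin{exa}\label{exa:cube}
Fix $0<c<1/2$. Let $G=(\Z/2\Z)^n$, let $S=T$ be the standard basis, and let $r=1$. Let $V_n$ be the ball of radius $k=\lfloor cn\rfloor$ around the identity. In a non-empty set $W\subset V_n$, an element of maximal length has at most $k\le cn$ neighbours in $W$. Hence $W$ is not $C$-satisfactory for any $C>c$.

The boundary of $V_n$ is the sphere of radius $k$, so
\[
\frac{\#V_n}{\#\partial_S V_n}=\sum_{j=0}^{k}\binom{n}{k-j}\Big/\binom{n}{k}.
\]
For fixed $j$, the $j$-th term tends to $(c/(1-c))^j$ as $n\to\infty$. All terms are positive, and summing the geometric series gives
\begin{equation}\label{eq:cube}
\limsup_{n\to\infty}\frac{\#\partial_S V_n}{\#V_n}\le\frac{1-2c}{1-c}.
\end{equation}
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:constants}]
Suppose that (b) fails, and choose $c$ with
\[
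\frac{1-C_1}{2-C_1}<c<\min\{C_2,1/2\}.
\]
The first inequality says that $(1-2c)/(1-c)<C_1$. By \eqref{eq:cube}, the set $V_n$ of Example \ref{exa:cube} violates (a) for large $n$.

Now assume (b) and write $C=C_2$, so that $C<1/2$ and $(1-C)C_1\le 1-2C$. If $T\subset\{e\}$, then $V$ itself is satisfactory. We may therefore assume that $T\ne\emptyset$ and $r\ge1$. Suppose that the process of Section \ref{sec:proof} removes all of $V$. Put $U=V\setminus\partial_S V$, and count only the pairs in $U\times T$.

At most $C\,\#T\,\#U$ of them have type (i). Those of type (ii) inject into the pairs of type (i) in $V\times T$. The inequality in the removal rule is strict and $V\neq\emptyset$, so their number is strictly less than $C\,\#T\,\#V$.

For type (iii), let $A_t=\{v\in U:\ vt\notin V\}$. The sets $A_t\subset V$ and $A_{t^{-1}}t^{-1}\subset G\setminus V$ are disjoint. Write $t=s_1\cdots s_k$ as before. If $x$ lies in either set, the path $x,xs_1,\dots,xt$ has one end in $U$ and the other outside $V$. It therefore meets $\partial_S V$ away from its ends: $xs_1\cdots s_j\in\partial_S V$ for some $0<j<k$. Hence
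\[
\#A_t+\#A_{t^{-1}}\le (r-1)\,\#\partial_S V .
\]
Summing over $t\in T$, we see that at most $\frac{r-1}{2}\,\#T\,\#\partial_S V$ pairs have type (iii).

Together the three bounds give
\[
(1-C)\,\#U<C\,\#V+\tfrac{r-1}{2}\,\#\partial_S V .
\]
Since $\#U=\#V-\#\partial_S V$ and $1/2<1-C$, it follows that
\begin{align*}
(1-2C)\,\#V&<\Big(1-C+\frac{r-1}{2}\Big)\#\partial_S V\\
&\le(1-C)\,r\,\#\partial_S V\le(1-C)\,C_1\,\#V .
\end{align*}
This contradicts (b). So the process stops at a non-empty set, which is $C$-satisfactory.
\end{proof}

\begin{rem}
Example \ref{exa:cube} also shows that the range of parameters stated in the edge removal lemma \cite[Lemma 2.2]{EZ} is slightly too wide. For a graph in which $5/6$ of the vertices have degree at least $n$, that lemma would give a non-empty subgraph of minimum degree at least $0.47n$. Take $c=0.46$ and $n$ large. By \eqref{eq:cube}, more than $5/6$ of the points of $V_n$ have all $n$ neighbours in $V_n$, yet there is no such subgraph. By Corollary \ref{cor:EZ}, this does not affect \cite[Theorem 1.1]{EZ} or the constants stated there.
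\end{rem}

\end{document}
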